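\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hp}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\cp}{\mathsf c}
\newcommand{\eps}{\varepsilon}
\newcommand{\SLE}{\mathrm{SLE}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cont}{Cont}

\title[The $\SLE_4$ uniformizing map]{The Exact Modulus of Continuity of the $\SLE_4$ Uniformizing Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schramm--Loewner evolution, modulus of continuity, Minkowski content, critical cascades}
\subjclass[2020]{Primary 60J67; Secondary 30C35, 60G70}

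\begin{document}

\begin{abstract}
We study the conformal map from the half-plane onto one side of an $\SLE_4$ curve. Kavvadias, Miller and Schoug have shown that its modulus of continuity is $(\log 1/\delta)^{-1/3+o(1)}$. We determine the modulus exactly on compact arcs away from the endpoints. Multiplied by $(\log 1/\delta)^{1/3}$, it converges in law to a Fr\'echet variable of index $3/2$, whose scale is given by the Minkowski content of the arc. An integral test decides which functions are almost sure upper bounds, and shows that the exponent $1/3$ is not attained. We also prove the corresponding results for the largest Minkowski content of an arc of given harmonic measure, with an explicit constant. The proof adapts the way in which Barral, Kupiainen, Nikula, Saksman and Webb located the heaviest interval of a critical Mandelbrot cascade.
\end{abstract}

\maketitle

\section{Introduction}

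The curves $\SLE_\kappa$ were introduced by Schramm \cite{Sch} to describe scaling limits of planar lattice models. They are simple precisely when $\kappa\le4$, and the borderline curve $\SLE_4$ is the level line of the Gaussian free field \cite{SS}. A basic question is how regular the conformal maps onto their complementary domains are. Rohde and Schramm \cite{RS} proved that these maps are H\"older continuous for $\kappa\ne4$. The optimal exponent was found by Gwynne, Miller and Sun \cite{GMS}, and it vanishes at $\kappa=4$.

The critical case has been harder to understand. Using couplings with Liouville quantum gravity, Kavvadias, Miller and Schoug \cite{KMS} proved that the modulus of continuity for $\SLE_4$ is $(\log1/\delta)^{-1/3+o(1)}$. To our knowledge this is the best result available. It leaves open whether the exponent $1/3$ is attained, what the correct gauge is, and whether the rescaled modulus has a limit law.

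In this paper we answer these three questions. The rescaled modulus has a mixed Fr\'echet limit, governed by the Minkowski content of the curve, and its almost sure upper bounds are characterized by an integral test. The proof uses neither Liouville quantum gravity nor the results of \cite{KMS}.

Our starting point is the work of Barral, Kupiainen, Nikula, Saksman and Webb \cite{BKNSW} on critical Mandelbrot cascades. There the mass of a dyadic interval is a weight multiplied by an independent variable with tail of order $1/x$. The probability that no interval is heavy is therefore essentially a Laplace transform of the sum of the weights. The size of this sum determines the modulus of continuity, and almost sure bounds follow by passing to a sparse sequence of scales. We find the same structure in $\SLE_4$. The weights are logarithms of ratios of harmonic measures, and their sum obeys a law of large numbers in which the Minkowski content appears.

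Several other ingredients are borrowed. The idea that $1/3$ results from balancing a heavy tail for one-sided harmonic measure against the dimension of the curve is already in \cite{KMS}. We rely on the Minkowski content of Lawler and Rezaei \cite{LR} and on the stationarity theorem of Zhan \cite{Z1,Z2}. Our integral test has the same form as that of Hu \cite{Hu} for branching random walks. Logarithmic moduli of continuity also occur for critical Gaussian chaos \cite{BKNSW2} and for the critical Liouville metric \cite{DG}. Sharp regularity of SLE in its natural parametrization, which is a different question, is treated in \cite{HY}.

We do not study the map near the two endpoints of the curve. It also remains to evaluate the constant $c_*$ in Theorem \ref{th:law}.

\section{Definitions and Results}\label{se:results}

Let $W$ be a standard Brownian motion, and consider the Loewner equation
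\begin{equation}\label{eq:loewner}
\partial_tg_t(z)=\frac1{2(g_t(z)-W_t)},\qquad g_0(z)=z\in\Hp .
\end{equation}
Up to a linear change of time this defines chordal $\SLE_4$. It is generated by a simple curve $\eta$ with $\eta(0,\infty)\subset\Hp$ and $\eta(t)\to\infty$ \cite{RS}. Let $D$ be the component of $\Hp\setminus\eta$ to the right of $\eta$. We fix a conformal map $\psi:D\to\Hp$ with $\psi(\infty)=\infty$; the choice will not matter. It extends to a homeomorphism of the closures, and $\varphi=\psi^{-1}$ is the \emph{uniformizing map}.

By \cite{LR}, almost surely every arc $K=\eta[s,t]$, $s<t$, has a positive and finite Minkowski content
$$
\Cont(K)=\lim_{r\to0}r^{-1/2}\,\mathrm{Area}\{z:\operatorname{dist}(z,K)<r\},
$$
which is additive and continuous in $s$ and $t$. Under a conformal map it is multiplied locally by the power $3/2$ of the modulus of the derivative (see \cite{Z1}).

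Fix $0<t_-<t_+<\infty$, and put $\Gamma=\eta[t_-,t_+]$ and $J=\psi(\Gamma)\subset\R$. The modulus of continuity of $\varphi$ on $J$ is
$$
\omega(\delta)=\sup\{|\varphi(x)-\varphi(y)|:\ x,y\in J,\ |x-y|\le\delta\}.
$$
Our first result gives its limit law, jointly with the curve.

\begin{theorem}\label{th:law}
There is a universal constant $c_*\in(0,\infty)$ such that for every $x>0$ and every event $E$ determined by $\eta$,
$$
\lim_{n\to\infty}\Prob\big(E\cap\{n^{1/3}\omega(e^{-n})\le x\}\big)=\E\Big[\ind_E\exp\big(-c_*\Cont(\Gamma)\,x^{-3/2}\big)\Big].
$$
\end{theorem}

The almost sure behaviour is governed by the tail of this law.

\begin{theorem}\label{th:test}
Let $f:[1,\infty)\to[1,\infty)$ be nondecreasing. Almost surely
$$
\limsup_{n\to\infty}\frac{n^{1/3}\omega(e^{-n})}{f(n)}=
\begin{cases}
0&\text{if }\displaystyle\int_1^\infty\frac{dt}{t\,f(t)^{3/2}}<\infty,\\[2mm]
\infty&\text{otherwise.}
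\end{cases}
$$
\end{theorem}

\begin{corollary}
Almost surely, the bound
$$
\omega(\delta)=O\big((\log1/\delta)^{-1/3}(\log\log1/\delta)^{p}\big)
$$
holds if and only if $p>2/3$. In particular $\varphi$ does not have modulus of continuity $(\log1/\delta)^{-1/3}$.
\end{corollary}

One may also measure arcs by their content instead of their diameter. Let
$$
\lambda(\delta)=\sup\{\Cont(\varphi([x,y])):\ x,y\in J,\ 0<y-x\le\delta\}.
$$
This is the modulus of continuity of the content measure pulled back to the real line. It has the exponent $1/2$ found in \cite{BKNSW} for critical cascades, and here the constant can be computed.

\begin{theorem}\label{th:content}
For every $x>0$ and every event $E$ determined by $\eta$,
$$
\lim_{n\to\infty}\Prob\big(E\cap\{n^{1/2}\lambda(e^{-n})\le x\}\big)=\E\Big[\ind_E\exp\Big(-\frac{2\Cont(\Gamma)}{3\sqrt\pi\,x}\Big)\Big].
$$
For $f$ as in Theorem \ref{th:test}, almost surely $\limsup_nn^{1/2}\lambda(e^{-n})/f(n)$ is $0$ if $\int_1^\infty dt/(tf(t))<\infty$, and is $\infty$ otherwise.
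\end{theorem}

In Section \ref{se:inside} we extend Theorems \ref{th:law} and \ref{th:test} to pairs of points inside the half-plane.

We close this section with an informal description of the proof. Let $X_t(s)$ be the position, relative to the tip, of the right side of $\eta(s)$ under $g_t$. The ratio $\log(X_t(s)/X_t(s'))$ is a positive local martingale. Started from a value $\ell$, it reaches a large level $h$ with probability $\ell/h$. This is the analogue of the $1/x$ tail in \cite{BKNSW}. Such an excursion lasts for a Brownian time of order $h^2$, and it closes off a fjord whose harmonic measure is exponentially small in that time. For fjords of diameter at least $r$ the weights $\ell$ add up to a multiple of $r^{-3/2}\Cont(\Gamma)$. Balancing $r^{-3/2}$ against $h=\sqrt n$ gives $r=n^{-1/3}$. The excursions attached to different pieces of the curve are not independent, but they can all be read from a single Brownian motion.

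\section{The stationary curve}\label{se:stationary}

We recall whole-plane $\SLE_4(2)$ from $0$ to $\infty$; see \cite{MS}. It is a simple curve. Let $K_u$, $u\in\R$, be its initial segment of logarithmic capacity $e^u$. Let $\tilde g_u$ map $\C\setminus K_u$ onto $\{|z|>1\}$, with $\tilde g_u(z)\sim e^{-u}z$ at infinity. Denote by $\alpha_u<\alpha_u'<\alpha_u+2\pi$ the arguments of the images of the tip and of the origin. The argument $\phi_u$ of the image of a boundary point, in particular $\alpha_u'$, satisfies $\dot\phi_u=\cot((\phi_u-\alpha_u)/2)$. The process $\vartheta=(\alpha'-\alpha)/2$ is the stationary solution of
\begin{equation}\label{eq:theta}
d\vartheta_u=\cot\vartheta_u\,du+d\tilde B_u ,
\end{equation}
where $\tilde B$ is a Brownian motion. Its invariant density is $\frac2\pi\sin^2\vartheta$ on $(0,\pi)$. The curve from $\infty$ to $0$ is obtained by inversion.

Two-sided whole-plane $\SLE_4$ consists of a whole-plane $\SLE_4(2)$ from $\infty$ to $0$, followed by a chordal $\SLE_4$ from $0$ to $\infty$ in its complement. We need the following facts about it.

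\begin{theorem}[Zhan \cite{Z1,Z2}, Miller and Sheffield \cite{MS}]\label{th:zhan}
Two-sided whole-plane $\SLE_4$ can be parametrized as $\gamma:\R\to\C$, with $\gamma(0)=0$ and $\Cont(\gamma[s,t])=t-s$. Moreover:
\begin{enumerate}
\item The curves $\gamma(s+\cdot)-\gamma(s)$ and $r^{-1}\gamma(r^{3/2}\,\cdot)$ have the law of $\gamma$, for all $s\in\R$ and $r>0$.
\item $\E|\gamma(1)|^p<\infty$ for all $p>0$ and for some $p<0$.
\item The time reversal of $\gamma|_{(-\infty,0]}$ is a whole-plane $\SLE_4(2)$ from $0$ to $\infty$.
\end{enumerate}
\end{theorem}

By (1), (2) and Kolmogorov's criterion, both $\diam\gamma[0,1]$ and its logarithm have moments of all positive orders.

We treat diameter and content together. From now on $d(s,t)$, for $s\le t$, stands for either
\begin{equation}\label{eq:size}
\diam\gamma[s,t]\qquad\text{or}\qquad(t-s)^{2/3}.
\end{equation}
In both cases $d$ is continuous, increasing in the interval, and subadditive over adjacent intervals. We put
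$$
\sigma_t(r)=\sup\{s<t:\ d(s,t)\ge r\},
$$
so that $d(\sigma_t(r),t)=r$ and $\sigma_t(r)$ is nondecreasing in $t$.

Let $\Phi_t$ map $\C\setminus\gamma(-\infty,t]$ conformally onto $\Hp$, sending $\gamma(t)$ to $0$ and $\infty$ to $\infty$. For $s<t$ let $X_t(s)>0$ be the image of the right side of $\gamma(s)$. It decreases continuously to $0$ as $s\uparrow t$. The map $\Phi_t$ is determined only up to a positive factor, but this factor cancels in
$$
\ell_t(s,s')=\log\frac{X_t(s)}{X_t(s')},\qquad s\le s'<t .
$$
The next lemma is the only geometric estimate that we need.

\begin{lemma}\label{le:moments}
For deterministic $s<s'<t$ and $q\ge1$,
\begin{equation}\label{eq:moments}
\E\,\ell_t(s,s')=\frac23\log\frac{t-s}{t-s'},\qquad
\|\ell_t(s,s')\|_q\le C_q\Big(1+\log\frac{t-s}{t-s'}\Big).
\end{equation}
The variable $\ell_t^*=\ell_t(\sigma_t(2),\sigma_t(1))$ has moments of all orders, and its law does not depend on $t$.
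\end{lemma}

\begin{proof}
By stationarity we may take $t=0$. We describe the reversed past by $\tilde g_u$ and $\vartheta$ as above. Write $S_u=\sin\vartheta_u$ and
$$
R(v,u)=\int_v^u\frac{dw}{2S_w^2},\qquad\Xi_v=\sup_{w\ge0}\frac{e^{-w/12}}{S_{v+w}} .
$$
By It\^o's formula, $\log S_u=\log S_0+M_u+R(0,u)-u$, where $M$ is a local martingale with $\langle M\rangle_u\le2R(0,u)$. Hence $R(0,u)\le u-\log S_0-M_u$. Localization and the Burkholder--Davis--Gundy inequality show that $R(0,1)$ has all moments, and then so does $\sup_{[0,1]}|\log S|$. By stationarity $\log\Xi_v$ has all moments as well. The invariant density gives $\E R(0,1)=1$.

Let $s(v)<0$ be the time at which $\gamma[s(v),0]$ has capacity $e^v$. By reflection symmetry we may assume that $\tilde g_u$ maps the right side of $\gamma$ to the arc between $\alpha_u$ and $\alpha'_u$. For $u\ge v$ let $\alpha_u'-2\delta_u(v)$ be the argument of the image of the right side of $\gamma(s(v))$. Then $\delta_v(v)=\vartheta_v$, and $\delta=\delta_u(v)$ solves
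\begin{equation}\label{eq:ode}
\frac d{du}\log\tan\frac\delta2=-\frac1{2S_u\sin(\vartheta_u-\delta)}\le-\frac12 .
\end{equation}
Put $\Xi=\Xi_v$. Whenever a solution satisfies
\begin{equation}\label{eq:small}
\delta_{v+w}\le\tfrac12\Xi^{-3}e^{-w/3},
\end{equation}
the derivative in \eqref{eq:ode} differs from $-1/(2S^2)$ by at most $\delta/S^3\le\frac12e^{-w/12}$. The integral of this error is at most $6$.

Since $\tan(\vartheta_v/2)\le2\Xi$, we get $\delta_{v+w}(v)\le4\Xi e^{-w/2}$ from \eqref{eq:ode}. So \eqref{eq:small} holds for $w\ge w_0=6\log(8\Xi^4)$. It follows that
$$
Y_v=\lim_{u\to\infty}\Big(\log\tan\frac{\delta_u(v)}2+R(v,u)\Big)
$$
exists and is at most $R(v,v+w_0)+6$. The solution started from $\frac14\Xi^{-3}<\vartheta_v$ stays below $\delta_u(v)$ and satisfies \eqref{eq:small} for all $w\ge0$. Hence $Y_v\ge-\log(8\Xi^3)-6$. Thus $Y$ is a stationary process with all moments.

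Next we claim that
$$
\frac{X_0(s(v'))}{X_0(s(v))}=\lim_{u\to\infty}\frac{\delta_u(v')}{\delta_u(v)} .
$$
By reflection, $\Phi_0\circ\tilde g_u^{-1}$ is univalent in a disc around $e^{i\alpha'_u}$ and vanishes at its centre. The radius can be taken to be a fixed multiple of the distance, capped at $1$, from the centre to the image of the rest of the past. This radius is a positive stationary process in $u$, while $\delta_u\to0$. The claim follows from Koebe's distortion theorem.

The increasing function $\Lambda(v)=\log X_0(s(v))$ therefore satisfies
$$
\Lambda(v')-\Lambda(v)=R(v,v')+Y_{v'}-Y_v .
$$
Its increments are stationary and have all moments, and $\Lambda(v)/v\to1$ almost surely as $v\to\infty$. If $v$ is any random variable with all moments, then so is $\Lambda(v)-\Lambda(0)$. This follows from H\"older's inequality and the bound
$$
|\Lambda(v)-\Lambda(0)|\le\sum_{j\in\Z}\big(\Lambda(j+1)-\Lambda(j)\big)\ind_{\{|v|\ge|j|-1\}} .
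$$
The capacity of an arc lies between a quarter of its diameter and its diameter. Hence $\ell_0(-2,-1)$ and $\ell_0^*$ have all moments. Additivity and scaling now give the second part of \eqref{eq:moments}.

Finally, additivity and scaling show that $\E\,\ell_0(-e^k,-1)=Ck$ for all $k\ge0$ and some constant $C$. The logarithm of the capacity of $\gamma[-e^k,0]$, divided by $k$, tends to $2/3$ in probability. So $\ell_0(-e^k,-1)/k\to2/3$ in probability. These variables are bounded in $L^2$, and therefore $C=2/3$.
\end{proof}

\begin{lemma}\label{le:ergodic}
The shift $\gamma\mapsto\gamma(1+\cdot)-\gamma(1)$ is ergodic on curves considered up to rotation.
\end{lemma}

\begin{proof}
Let $H$ be a bounded rotation invariant function of the restriction of $\gamma$ to a bounded interval. Consider the limit of the averages of $H$ over the shifts by times in $[-T,0]$, as $T\to\infty$. It is determined by an arbitrarily short initial segment of the curve started at $\infty$, taken up to rotation and parametrization. This curve is a whole-plane $\SLE_4(2)$ from $\infty$ to $0$. So the limit is measurable with respect to the tail $\sigma$-field at $-\infty$ of the associated diffusion \eqref{eq:theta}. That $\sigma$-field is trivial, because the diffusion is reversible and converges to equilibrium in total variation.

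Such functions $H$ are dense, so the flow of shifts is ergodic. In an ergodic flow all but countably many of the individual shifts are ergodic \cite{PS}. By scaling, all shifts by positive times are conjugate.
\end{proof}

\section{Narrow fjords and long excursions}\label{se:fjords}

Normalize $\Phi_0$ by $X_0(-1)=1$. After reparametrization, $\Phi_0\circ\gamma|_{[0,\infty)}$ is a chordal $\SLE_4$ independent of the past. We take it as our curve $\eta$.

Let $\cp_t$ be the Loewner time that corresponds to $\gamma(t)$. It is a stopping time for the filtration generated by the past and by $W$. Let $\Fc_t$ be the $\sigma$-field at that time, and put $B_t=W_{\cp_t}$. All $(\Fc_t)$-martingales are continuous. For $t\ge0$ we normalize $\Phi_t=g_{\cp_t}\circ\Phi_0-B_t$. Then \eqref{eq:loewner} gives $dX=d\cp/(2X)-dB$, whence
\begin{equation}\label{eq:ito}
d\log X_t(s)=-\frac{dB_t}{X_t(s)} .
\end{equation}
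Thus $\log X(s)$ is a Brownian motion run with the \emph{clock} $\int d\cp/X(s)^2$, and this clock tends to infinity. For $s<s'$ the gap $\Delta_t(s,s')=X_t(s)-X_t(s')$ satisfies
\begin{equation}\label{eq:gap}
d\log\Delta_t(s,s')=-\frac{d\cp_t}{2X_t(s)X_t(s')} .
\end{equation}
After a stopping time $\tau$, these formulas apply to any $\Fc_\tau$-measurable points before $\tau$.

Write $\Psi(s)=\psi(\Phi_0(\gamma(s)))$. For a compact interval $I\subset(0,\infty)$ set
$$
w_n(I)=\sup\{d(s,s'):\ s,s'\in I,\ s\le s',\ |\Psi(s)-\Psi(s')|\le e^{-n}\}.
$$
We prove our theorems first for $w_n(I)$.

\subsection{The sum of the weights}
Fix $\eps\in(0,1/10)$ and a scale $r\in(0,1]$, and put $a=r^{3/2}$. Call the interval $a2^{-i}[j,j+1]$, where $i\ge0$ and $j\in\Z$, \emph{marked} if $i=0$ or if its size $d$ is at least $\frac\eps8r2^{-i/2}$. For $i\ge1$ and every $q$, scaling gives
\begin{equation}\label{eq:marked}
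\Prob(\text{the interval is marked})=\Prob\big(d(0,1)\ge\tfrac\eps82^{i/6}\big)\le C_{q,\eps}2^{-qi}.
\end{equation}
The right endpoints of the marked intervals therefore form a locally finite set, which contains $a\Z$. We enumerate it as $\dots<t_0=0<t_1<\dots$. We call the $t_k$ \emph{update times} and the intervals $[t_k,t_{k+1})$ \emph{steps}. For $k\ge0$ the $t_k$ are stopping times, and the expected number of them in $[0,T]$ is at most $C_\eps(T/a+1)$.

If $t<t_{k+1}$ is a dyadic multiple of $a$ in step $k$, then $[t_k,t]$ is a union of unmarked intervals, with at most two for each $i\ge1$. By subadditivity and continuity,
\begin{equation}\label{eq:step}
d(t_k,t_{k+1})\le\eps r .
\end{equation}

During step $k$ we follow the point $s_k=\sigma_{t_k}(r)$. That is, we put $X_t^*=X_t(s_k)$ for $t\in[t_k,t_{k+1})$. Define
$$
N_t=-\int_0^t\frac{dB}{X^*},\qquad A_t=\sum_{0<t_k\le t}\ell_{t_k}(s_{k-1},s_k).
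$$
The process $N$ is a continuous local martingale and $A$ is nondecreasing. By \eqref{eq:ito},
\begin{equation}\label{eq:NA}
N_t=A_t+\log X_t^*-\log X_0^* .
\end{equation}
The process $A$ plays the role of the partition function in \cite{BKNSW}.

\begin{lemma}\label{le:lln}
There is $m_\eps\in(0,\infty)$ such that $\E A_t\le m_\eps(tr^{-3/2}+1)$, and such that, as $r\to0$,
$$
r^{3/2}A_t\longrightarrow m_\eps t\quad\text{in probability, locally uniformly in }t .
$$
If $d(s,t)=(t-s)^{2/3}$, then $m_\eps\to2/3$ as $\eps\to0$.
\end{lemma}

\begin{proof}
First let $r=1$, and put $m_\eps=\E A_1$. By \eqref{eq:step} we have $d(s_{k-1},t_k)<2$, so the jump of $A$ at $t_k$ is at most $\ell^*_{t_k}$. We sum over the dyadic subintervals of $[0,1]$ and apply the Cauchy--Schwarz inequality, Lemma \ref{le:moments} and \eqref{eq:marked}. This gives
$$
m_\eps\le C\|\ell_0^*\|_2\sum_{i\ge0}2^i2^{-2i}<\infty .
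$$
Since $s_k\to\infty$, the process $A$ does not vanish identically, so $m_\eps>0$ by stationarity. Lemma \ref{le:ergodic} gives $A_t/t\to m_\eps$ almost surely. The process $A_t$ at scale $r$ has the law of $A_{t/a}$ at scale $1$, and the first two claims follow.

If $d(s,t)=(t-s)^{2/3}$ and $r=1$, the update times form a lattice $b\Z$, where $b\to0$ as $\eps\to0$. Moreover $s_k=t_k-1$. By \eqref{eq:moments}, $m_\eps=\frac23b^{-1}\log(1+b)$.
\end{proof}

\subsection{Comparison with the modulus of continuity}
Fix $T>0$, a compact interval $I\subset(0,T)$, a finite set $F\subset(0,T]$ and $K>1$. Let $\tau_K$ be the first time at which $X_t(-1)\notin(1/K,K)$. Let $\Omega_K$ be the event that $\tau_K>T$, that $d(-1,0)\ge1/K$, and that
$$
K^{-1}\le\frac{|\Psi(s)-\Psi(s')|}{\Delta_T(s,s')}\le K\qquad\text{for all }s<s'\text{ in }I .
$$
The map $\psi\circ\Phi_0\circ\Phi_T^{-1}$ extends by reflection across $(0,\infty)$, with nonzero derivative there. Hence the events $\Omega_K$ increase to an event of probability one.

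We fix $x_0>0$ and assume from now on that $n$ is large and that
\begin{equation}\label{eq:range}
x_0\le n^{1/3}r\le2\log n .
\end{equation}
Constants $C$ may depend on all the fixed data, but not on $n$ or $r$. Put $\mu=a2^{-\lceil\log_2n\rceil}$. Let $\Gc$ be the event that all update times in $[-a,T+a]$ belong to $\mu\Z$, and that
$$
X_t(t-\mu)\ge\exp(-n^{1/20})\qquad\text{for all }t\in F\cup(\mu\Z\cap[0,T]).
$$

\begin{lemma}\label{le:good}
We have $\Prob(\Omega_K\setminus\Gc)\le C/n$. On $\Omega_K\cap\Gc$,
\begin{equation}\label{eq:good}
\begin{aligned}
\log X_t^*&\le\log K&&\text{for all }t\in[0,T],\\
\log X_t^*&\ge-n^{1/20}&&\text{if $t\in[0,T]$ is an update time or lies in $F$.}
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:marked}, the first condition in $\Gc$ fails with probability at most $C/n$. For the second, write $\log X_t(t-\mu)=\log X_t(-1)-\ell_t(-1,t-\mu)$. The last term has $L^q$ norm $O(\log n)$ for every $q$, by \eqref{eq:moments}, and there are $O(n^{3/2})$ times to consider. Markov's inequality gives the bound.

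On $\Omega_K\cap\Gc$ we have $s_0\ge-1$, and $s_k<t_{k-1}\le t_k-\mu$ by \eqref{eq:step}. These two facts give \eqref{eq:good}.
\end{proof}

Let $M[u,u']$ be the largest increment of $\langle N\rangle$ over the intersection of a step with $[u,u']$. The next lemma shows that narrow fjords correspond to steps with a long clock.

\begin{lemma}\label{le:compare}
\begin{enumerate}
\item Suppose that $\Omega_K$ occurs, that $[s_j,t_j]\subset I$ and that $t_{j+1}\le T$. If $\langle N\rangle_{t_{j+1}}-\langle N\rangle_{t_j}\ge2n'+4\log K$ for some $n'$, then $w_{n'}(I)\ge r$.
\item On $\Omega_K$, outside an event of probability at most $Cn^{-3/10}$,
$$
w_n(I)\ge(1+4\eps)r\quad\Longrightarrow\quad M[\min I,T]\ge2n-3n^{9/10}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $s'\in(s_j,t_j)$ we have $X(s')\le X^*$ during step $j$. So \eqref{eq:gap} gives $\Delta_T(s_j,s')\le Ke^{-n'}K^{-2}$. Let $s'\uparrow t_j$ and recall that $d(s_j,t_j)=r$.

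(2) Put $v=n^{9/10}$. For $k\ge0$ define $p_k\in(t_k-\mu,t_k)$ by $X_{t_k}(p_k)=\frac12X_{t_k}(t_k-\mu)$, and let
$$
Q_k(t)=\int_{t_k}^t\frac{d\cp}{X(p_k)^2} .
$$
Until time $\tau_K$, the Brownian motion $\log X(p_k)$ stays below $\log K$. A Brownian motion started at distance $y$ below a level stays below it for time $v$ with probability at most $y/\sqrt v$. Hence
\begin{equation}\label{eq:tail}
\Prob\big(Q_k(\tau_K)\ge v\,\big|\,\Fc_{t_k}\big)\le2n^{1/20}v^{-1/2}
\end{equation}
on the event that $t_k<\tau_K$ and $X_{t_k}(t_k-\mu)\ge\exp(-n^{1/20})$.

Let $j(k)$ be the index such that $Q_k$ reaches $v$ in $(t_{j(k)},t_{j(k)+1}]$. Let $\mathcal B$ be the event that for some $k$ we have $t_{j(k)+1}\le T$ and $Q_{j(k)+1}(T)\ge v$. We apply \eqref{eq:tail} at the stopping times $t_{j(k)+1}$ and $t_k$, and sum over $k$. This gives
$$
\Prob(\Omega_K\cap\Gc\cap\mathcal B)\le Cr^{-3/2}n^{1/10}v^{-1}\le Cn^{-3/10}.
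$$

Now work on $(\Omega_K\cap\Gc)\setminus\mathcal B$. Let $[s,s']\subset I$ satisfy $d(s,s')\ge(1+4\eps)r$ and $|\Psi(s)-\Psi(s')|\le e^{-n}$. If $[t_k-\mu,t_k]\subset[s,s']$, then \eqref{eq:gap} gives
$$
Ke^{-n}\ge\Delta_T(t_k-\mu,p_k)\ge\tfrac12\exp\big(-n^{1/20}-\tfrac12Q_k(T)\big),
$$
and therefore
\begin{equation}\label{eq:long}
Q_k(T)\ge2n-v .
\end{equation}
Let $k$ be the least index with $t_{k-1}\ge s$. Then $d(s,t_k)\le2\eps r$ by \eqref{eq:step}, so $t_k<s'$ and \eqref{eq:long} holds. Put $j=j(k)$.

If $t_{j+1}\le T$, then $Q_{j+1}(T)<v$, since $\mathcal B$ does not occur. This has two consequences. First, \eqref{eq:long} fails for the index $j+1$, so $t_{j+1}>s'$. Second, $p_{j+1}>p_k$, so $Q_k$ increases by less than $v$ on $[t_{j+1},T]$. If instead $t_{j+1}>T$, then $t_{j+1}>s'$ trivially. In both cases $Q_k$ increases by at least $2n-3v$ on $[t_j,t_{j+1}\wedge T]$, and
$$
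d(t_k,t_j)\ge d(s,s')-d(s,t_k)-d(t_j,t_{j+1})>r .
$$
The last inequality gives $s_j\ge t_k>p_k$, so $X^*\le X(p_k)$ during step $j$. Hence $\langle N\rangle$ also increases by at least $2n-3v$ on $[t_j,t_{j+1}\wedge T]$.
\end{proof}

\section{Proofs of the limit laws in Theorems \ref{th:law} and \ref{th:content}}\label{se:law}

In this section $r=xn^{-1/3}$ with $x$ fixed. We write $M^x[u,u']$ to show the dependence on $x$.

\begin{lemma}\label{le:conditional}
For $0<u<u'$ and $y>0$, as $n\to\infty$,
$$
\Prob\big(M^x[u,u']\le2yn\,\big|\,\Fc_u\big)\stackrel{\Prob}{\longrightarrow}\exp\Big(-\frac{m_\eps(u'-u)}{x^{3/2}\sqrt{\pi y}}\Big).
$$
\end{lemma}

\begin{proof}
For $t\ge u$ write $n^{-1/2}(N_t-N_u)=\beta(U_t)$, where $U_t=(\langle N\rangle_t-\langle N\rangle_u)/n$. By the Dambis--Dubins--Schwarz theorem \cite[Chapter V]{RY}, $\beta$ is a Brownian motion independent of $\Fc_u$. Let $\bar\beta$ be its running maximum. Put $\varkappa=m_\eps x^{-3/2}$ and $z=\varkappa(u'-u)$.

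Let $\mathcal S$ consist of $u$, $u'$ and the update times between them. Then $M^x[u,u']/n$ is the largest gap in the set $\mathcal U=\{U_t:t\in\mathcal S\}$. Apply \eqref{eq:NA} and Lemmas \ref{le:lln} and \ref{le:good} with $F=\{u,u'\}$. They give numbers $\zeta_n\to0$, with $\zeta_n\ge\varkappa a$, such that with probability tending to one
$$
\begin{aligned}
\beta(U_t)&\le\varkappa(t-u)+\zeta_n&&\text{for }t\in[u,u'],\\
\beta(U_t)&\ge\varkappa(t-u)-\zeta_n&&\text{for }t\in\mathcal S .
\end{aligned}
$$
It follows that $\bar\beta-\beta\le2\zeta_n$ and $\bar\beta\le z+\zeta_n$ on $\mathcal U$. It also follows that $\bar\beta(\mathcal U)$ meets every subinterval of $[0,z]$ of length $3\zeta_n$.

Let $\mathcal Z$ be the set of times at which $\beta=\bar\beta\le z$. For almost every fixed path $\beta$, all sets with the three properties just listed are uniformly close to $\mathcal Z$ in the Hausdorff distance when $\zeta_n$ is small. Indeed, the first two properties keep such a set near $\mathcal Z$. The third makes it enter any given open interval that meets $\mathcal Z$, because $\mathcal Z$ is the support of $d\bar\beta$ up to level $z$.

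The law of $\beta$ does not depend on $n$. Hence the difference between the largest gaps of $\mathcal U$ and of $\mathcal Z$ tends to $0$ in probability. The gaps of $\mathcal Z$ are the jumps on $[0,z]$ of the first passage process of $\beta$. The number of those exceeding $2y$ is Poisson with mean $z/\sqrt{\pi y}$.
\end{proof}

A step that contains a fixed time $u$ lies in $[u-\zeta,u+\zeta]$ for large $n$. By Lemma \ref{le:conditional}, its clock exceeds a given multiple of $n$ with probability $O(\zeta)+o(1)$, for every $\zeta>0$. Thus
\begin{equation}\label{eq:fixed}
\text{the clock of the step containing a fixed time is $o(n)$ in probability.}
\end{equation}
The next lemma replaces the product formula used in \cite{BKNSW}.

\begin{lemma}\label{le:product}
Let $I_1,\dots,I_m\subset(0,\infty)$ be compact intervals with disjoint interiors, and let $x_1,\dots,x_m,y>0$. For every event $E$ determined by $\gamma$,
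$$
\Prob\Big(E\cap\bigcap_i\{M^{x_i}(I_i)\le2yn\}\Big)\longrightarrow\Prob(E)\exp\Big(-\frac{m_\eps}{\sqrt{\pi y}}\sum_i\frac{|I_i|}{x_i^{3/2}}\Big).
$$
\end{lemma}

\begin{proof}
Take a partition $u_0<u_1<\dots$ that includes the endpoints of the $I_i$. If $[u_{l-1},u_l]\subset I_i$, let $V_l$ be the indicator of $\{M^{x_i}[u_{l-1},u_l]\le2yn\}$ divided by its limiting probability $\pi_l$. Otherwise put $V_l=\pi_l=1$. The product $\prod_l\pi_l$ is the exponential in the statement. By \eqref{eq:fixed}, the event $\{\prod_lV_l\ne0\}$ differs from $\bigcap_i\{M^{x_i}(I_i)\le2yn\}$ by an event of vanishing probability.

Let $Z_t=\Prob(E\,|\,\Fc_t)$. Since $V_l$ is $\Fc_{u_l}$-measurable,
$$
\E\Big[\ind_E\Big(\prod_lV_l-1\Big)\Big]=\sum_l\E\big[Z_{u_l}V_1\cdots V_{l-1}(V_l-1)\big].
$$
If we replace $Z_{u_l}$ by $Z_{u_{l-1}}$, every term tends to $0$ by Lemma \ref{le:conditional}. To bound the error, note that all terms after the first vanishing $V_l$ are zero. Hence
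$$
\sum_lV_1\cdots V_{l-1}|V_l-1|\le2\Big/\prod_l\pi_l .
$$
The error is therefore at most $C\,\E\max_l|Z_{u_l}-Z_{u_{l-1}}|$. As $Z$ is continuous and bounded, this tends to $0$ with the mesh of the partition.
\end{proof}

\begin{proposition}\label{pr:plane}
The limit $c=\pi^{-1/2}\lim_{\eps\to0}m_\eps$ exists in $(0,\infty)$. With $I_i$, $x_i$ and $E$ as in Lemma \ref{le:product},
$$
\Prob\Big(E\cap\bigcap_i\{n^{1/3}w_n(I_i)\le x_i\}\Big)\longrightarrow\Prob(E)\exp\Big(-c\sum_i|I_i|\,x_i^{-3/2}\Big).
$$
\end{proposition}

\begin{proof}
Write $I_i=[u_i,u_i']$, and let $\zeta>0$ be small. We apply part (1) of Lemma \ref{le:compare}, and part (2) with $T=u_i'+\zeta$. Up to events of vanishing probability, they give
$$
\begin{aligned}
\{n^{1/3}w_n(I_i)\le x_i\}&\subset\{M^{(1+\zeta)x_i}[u_i+\zeta,u_i'-\zeta]\le2(1+\zeta)n\},\\
\{n^{1/3}w_n(I_i)\le x_i\}&\supset\{M^{x_i/(1+4\eps)}[u_i,u_i'+\zeta]\le2(1-\zeta)n\}.
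\end{aligned}
$$
Replacing $[u_i,u_i'+\zeta]$ by $I_i$ in the last event changes it by an event of probability $O(\zeta)+o(1)$, by Lemma \ref{le:conditional}.

Now apply Lemma \ref{le:product} and let $\zeta\to0$. With $\Sigma=\pi^{-1/2}\sum_i|I_i|x_i^{-3/2}$, all limit points of the probability in the statement lie between
$$
\Prob(E)e^{-(1+4\eps)^{3/2}m_\eps\Sigma}\qquad\text{and}\qquad\Prob(E)e^{-m_\eps\Sigma}.
$$
That probability does not depend on $\eps$. Hence $m_{\eps'}\le(1+4\eps)^{3/2}m_\eps$ for all $\eps,\eps'$. So $m_\eps$ converges to its supremum, which is positive and finite, and the proposition follows.
\end{proof}

We can now return to the half-plane. Let $[u,u']\subset(0,\infty)$ be the random interval with $\Phi_0(\gamma[u,u'])=\Gamma$. The function $h(t)=|\Phi_0'(\gamma(t))|$ is continuous and positive on $(0,\infty)$, and
$$
\Cont(\Gamma)=\int_u^{u'}h(t)^{3/2}\,dt .
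$$
Let $\tilde d(s,s')$ be the diameter, respectively the content to the power $2/3$, of $\Phi_0(\gamma[s,s'])$. Then
\begin{equation}\label{eq:transfer}
\tilde d(s,s')=(1+o(1))\,h(s)\,d(s,s')\qquad\text{as }s'-s\to0,
\end{equation}
locally uniformly in $(0,\infty)$. The quantity $\omega(e^{-n})$, respectively $\lambda(e^{-n})^{2/3}$, is the supremum of $\tilde d(s,s')$ over the pairs in $[u,u']$ with $|\Psi(s)-\Psi(s')|\le e^{-n}$. Since $\Psi$ is continuous and injective, $s'-s\to0$ uniformly over these pairs.

Outside an event of arbitrarily small probability, we can split the probability space into finitely many events with the following property. On each of them $h\ind_{[u,u']}$ lies between two deterministic step functions, and the integrals of their powers $3/2$ are as close to each other as we wish. For a step function with value $h_i>0$ on $I_i$, apply Proposition \ref{pr:plane} with $x_i=x/h_i$. Pairs that straddle an endpoint of some $I_i$ eventually lie in an arbitrarily short interval around it, so by the same proposition they can be ignored. We conclude that
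$$
\Prob\big(E\cap\{n^{1/3}\sup\tilde d\le x\}\big)\longrightarrow\E\Big[\ind_E\exp\Big(-c\,x^{-3/2}\int_u^{u'}h(t)^{3/2}\,dt\Big)\Big].
$$
For the diameter this is Theorem \ref{th:law}, with $c_*=c$. For the content, Lemma \ref{le:lln} gives $c=2/(3\sqrt\pi)$, and we obtain the first part of Theorem \ref{th:content}. \qed

\section{Proofs of the integral tests in Theorems \ref{th:test} and \ref{th:content}}\label{se:test}

We show that the dichotomy of Theorem \ref{th:test} holds for $w_n(I)$, for every compact interval $I\subset(0,\infty)$ of positive length and both choices of $d$. By \eqref{eq:transfer}, applied to the intervals with rational endpoints, this proves Theorem \ref{th:test}. Used with $f^{2/3}$ in place of $f$, it proves the second part of Theorem \ref{th:content}.

Fix $\eps=1/20$ and $T>\max I$, and put $n_k=2^k$. The integral in Theorem \ref{th:test} converges if and only if $\sum_kf(n_k)^{-3/2}$ does.

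\subsection{The convergent case}
We claim that, under \eqref{eq:range},
\begin{equation}\label{eq:weak}
\Prob\big(\Omega_K\cap\{w_n(I)\ge2r\}\big)\le Cr^{-3/2}n^{-1/2}+Cn^{-3/10}.
\end{equation}
By Lemmas \ref{le:good} and \ref{le:compare}, it suffices to bound the probability of $\Omega_K\cap\Gc\cap\{\langle N\rangle_T\ge n\}$.

Let $\varrho$ be the minimum of $T$, $\tau_K$ and the time at which $\langle N\rangle$ reaches $n$. Redefine $\varrho=0$ unless $s_0\ge-1$ and $\log X_0^*\ge-n^{1/20}$. By \eqref{eq:NA} we have $N_\varrho\le\log K+n^{1/20}+A_T$. Since $\E N_\varrho=0$, Lemma \ref{le:lln} gives
$$
\E|N_\varrho|=2\E N_\varrho^+\le C\big(n^{1/20}+r^{-3/2}\big).
$$
Let $\varrho'$ be the minimum of $\varrho$ and the time at which $|N|$ reaches $\sqrt n$. Then $\Prob(\varrho'<\varrho)\le n^{-1/2}\E|N_\varrho|$, and $\E\langle N\rangle_{\varrho'}=\E N_{\varrho'}^2\le\sqrt n\,\E|N_\varrho|$. Therefore $\Prob(\langle N\rangle_\varrho\ge n)\le2n^{-1/2}\E|N_\varrho|$, which proves \eqref{eq:weak}.

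Suppose that the integral converges, so that $f\to\infty$. Let $\zeta>0$ and put $f_1(t)=\min(\zeta f(t),1+\log t)$. The series $\sum_kf_1(n_k)^{-3/2}$ converges. Apply \eqref{eq:weak} with $n=n_k$ and $r=n_k^{-1/3}f_1(n_k)$, use the Borel--Cantelli lemma, and let $K\to\infty$. Almost surely, $w_{n_k}(I)\le2n_k^{-1/3}f_1(n_k)$ for all large $k$. As $w_n$ is nonincreasing in $n$, we get $w_n(I)\le3\zeta n^{-1/3}f(n)$ for all large $n$. Since $\zeta$ is arbitrary, the limit superior is $0$. In particular
\begin{equation}\label{eq:log}
n^{1/3}w_n(I)=o(\log n)\qquad\text{almost surely.}
\end{equation}

\subsection{The divergent case}
Let $L\ge1$ and put $f_1(t)=\min(Lf(t),1+\log t)$. Set
$$
r_k=n_k^{-1/3}f_1(n_k),\qquad q_k=f_1(n_k)^{-3/2},\qquad b_k=\sqrt{n_k} .
$$
Then $\sum_kq_k=\infty$ and $r_k^{-3/2}=q_kb_k$. Fix an interval $[u,u']$, $u<u'$, in the interior of $I$, and take $F=\{u,u'\}$. Let $X^k$, $N^k$, $A^k$ and $\Gc_k$ be the objects $X^*$, $N-N_u$, $A-A_u$ and $\Gc$ for the parameters $n_k$ and $r_k$. We only consider large $k$.

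Put $y_k=\frac12m_\eps(u'-u)q_kb_k$. Let $\varrho_k$ be the minimum of $u'$ and the first time after $u$ at which $N^k$ leaves $(-b_k,y_k)$. Define
$$
E_k=\{N^k_{\varrho_k}=-b_k\},\qquad V_k=\frac{y_k-N^k_{\varrho_k}}{y_k+b_k}\ge\ind_{E_k}.
$$
Optional stopping gives
\begin{equation}\label{eq:os}
\E V_k=\frac{y_k}{y_k+b_k}\asymp q_k,\qquad\E|N^k_{\varrho_k}|\le2y_k,\qquad\E\langle N^k\rangle_{\varrho_k}\le y_kb_k .
\end{equation}
All the scales use the same part of the curve, so we must control their correlations.

\begin{lemma}\label{le:cov}
For $k\le l$ we have $\operatorname{Cov}(V_k,V_l)\le C(q_kb_k/b_l+q_l/b_k)$.
\end{lemma}

\begin{proof}
Let $\varrho=\varrho_k\wedge\varrho_l$. The covariance is at most $\E\langle N^k,N^l\rangle_\varrho/(b_kb_l)$. Put $\Theta=\log(X^k/X^l)$, so that
$$
\Theta-\Theta_u=N^k-N^l-A^k+A^l .
$$
Writing $\langle\Theta\rangle=\langle N^k-N^l\rangle$, we have
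$$
d\langle N^k,N^l\rangle=e^\Theta\,d\langle N^k\rangle,\qquad d\langle\Theta\rangle=(e^\Theta-1)^2\,d\langle N^k\rangle .
$$
Let $G(\theta)=\theta-1+e^{-\theta}$ for $\theta>0$, and $G(\theta)=0$ otherwise. This function is convex, and $0\le G'\le1$. Considering the cases $e^\Theta\le2$ and $e^\Theta>2$ separately, we find
$$
d\langle N^k,N^l\rangle\le2\,d\langle N^k\rangle+4G''(\Theta)\,d\langle\Theta\rangle .
$$
The downward jumps of $G(\Theta)$ are bounded by the jumps of $A^k$. So It\^o's formula gives
$$
\frac12\E\int_u^\varrho G''(\Theta)\,d\langle\Theta\rangle\le\E(\Theta_\varrho-\Theta_u)^++\E A^k_{u'}\le C(y_k+y_l),
$$
where we used \eqref{eq:os} and Lemma \ref{le:lln}. Thus $\E\langle N^k,N^l\rangle_\varrho\le C(y_kb_k+y_l)$.
\end{proof}

Let $\Sigma_m=\sum_{k\le m}\E V_k$, which tends to infinity. Since $b_k$ grows geometrically, Lemma \ref{le:cov} shows that the variance of $\sum_{k\le m}V_k$ is $O(\Sigma_m)$. Hence $\Sigma_m^{-1}\sum_{k\le m}V_k\to1$ in probability.

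We next replace $V_k$ by $\ind_{E_k}$. They differ only when $N^k$ stays in $(-b_k,y_k)$ up to time $u'$. On $\Omega_K\cap\Gc_k$, \eqref{eq:NA} and \eqref{eq:good} give
\begin{equation}\label{eq:lower}
N_t^k\ge A_t^k-2n_k^{1/20}\qquad\text{for $t=u'$ and for all update times }t\in[u,T].
\end{equation}
Note that $n_k^{1/20}=o(y_k)$. So on $\Omega_K\cap\Gc_k$ the difference $V_k-\ind_{E_k}$ is at most $Cq_k$, and it vanishes unless $A^k_{u'}\le\frac32y_k$. This last event has probability $o(1)$, because $A^k_{u'}/y_k\to2$ in probability by Lemma \ref{le:lln}. Moreover $\sum_k\Prob(\Omega_K\setminus\Gc_k)<\infty$. Letting $K\to\infty$, we conclude that
\begin{equation}\label{eq:count}
\Sigma_m^{-1}\sum_{k\le m}\ind_{E_k}\stackrel{\Prob}{\longrightarrow}1 .
\end{equation}

Fix $\zeta\in(0,1)$. Let $E_k'\subset E_k$ be the event that, after time $\varrho_k$, the process $N^k$ climbs back to $-b_k/2$ before $\langle N^k\rangle$ has increased by $\zeta n_k$. By the strong Markov property $\Prob(E_k')\le\chi(\zeta)\E V_k$, where $\chi(\zeta)$ is the probability that a Brownian motion reaches $1/2$ by time $\zeta$. By \eqref{eq:count} and Markov's inequality, infinitely many of the events $E_k\setminus E_k'$ occur with probability at least $1-2\chi(\zeta)$.

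Suppose that $E_k\setminus E_k'$ and $\Omega_K\cap\Gc_k$ occur, with $k$ large. By \eqref{eq:lower}, there is no update time in $[u,T]$ at which $N^k\le-b_k/2$. So the whole climb takes place within the step that contains $\varrho_k$, and the clock of this step is at least $\zeta n_k$. If $j$ is its index, then $[s_j,t_j]\subset I$ and $t_{j+1}\le T$ for large $k$. Part (1) of Lemma \ref{le:compare} gives $w_n(I)\ge r_k$ for $n=\zeta n_k/3$, and therefore
$$
n^{1/3}w_n(I)\ge(\zeta/3)^{1/3}f_1(n).
$$
By \eqref{eq:log}, $f_1(n)=Lf(n)$ for all but finitely many such $n$. We have shown that
$$
\Prob\Big(\limsup_{n\to\infty}\frac{n^{1/3}w_n(I)}{f(n)}\ge L(\zeta/3)^{1/3}\Big)\ge1-2\chi(\zeta).
$$
Let first $L\to\infty$ and then $\zeta\to0$. This completes the proof. \qed

\section{Complement on the modulus of continuity inside the domain}\label{se:inside}

So far we have considered boundary points only. Let
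$$
\bar\omega(\delta)=\sup\{|\varphi(z)-\varphi(w)|:\ z,w\in J+i[0,1],\ |z-w|\le\delta\}.
$$

\begin{corollary}
Theorems \ref{th:law} and \ref{th:test} hold with $\bar\omega$ in place of $\omega$, with the same constant $c_*$.
\end{corollary}

\begin{proof}
Clearly $\omega\le\bar\omega$. Let $\omega'$ be the boundary modulus for an arc $\Gamma'=\eta[t_-',t_+']$, where $0<t_-'<t_-$ and $t_+'>t_+$. Put $\delta=e^{-n}$, and let $z,w$ be as in the definition of $\bar\omega$. The map $\varphi$ is bounded on a large half-disc around $J$.

If $\operatorname{Im}z\ge n\delta$, Cauchy's estimate gives $|\varphi(z)-\varphi(w)|=O(1/n)$. Otherwise let $J'$ be the real interval of length $n^2\delta$ centred at $\operatorname{Re}z$. Seen from $z$ or from $w$, it has harmonic measure $1-O(1/n)$ in the half-disc. So $\varphi(z)$ and $\varphi(w)$ are within $O(1/n)$ of the convex hull of $\varphi(J')$. For large $n$ we have $\varphi(J')\subset\Gamma'$, and hence
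$$
\bar\omega(e^{-n})\le\omega'\big(e^{-(n-2\log n)}\big)+O(1/n),
$$
with a random implied constant. The integral test follows at once. The limit law follows by letting $\Gamma'$ decrease to $\Gamma$ and using the continuity of the content.
\end{proof}

\end{document}
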